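\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Gap ordering in the $1+N$ coorbital problem]{Gap ordering and reflection symmetry in the equal-mass $1+N$ coorbital problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coorbital problem, central configurations, reflection symmetry, monotonicity}

\begin{document}
\begin{abstract}
Huangfu and Meng showed, with computer assistance, that all collision-free solutions of the equal-mass Newtonian $1+N$ coorbital equations are reflection-symmetric when $5\le N\le8$. We give a short proof for $N=5$ and $N=6$ that can be checked by hand from one table of values of two elementary functions. The main step holds for all four values of $N$: it forces the gaps of a nonsymmetric solution into a single cyclic order. For $N=7,8$ we do not recover the full theorem. There we prove symmetry unless the gaps are distinct and in that order, all are smaller than $2\pi/3$, and any two add up to less than $\pi$.
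\end{abstract}
\maketitle

\section{Introduction}
Consider planar central configurations of one large body and $N$ equal satellites whose mass tends to zero. If the satellites stay apart, their limiting positions lie on a circle about the large body, and their angles satisfy equations \eqref{eq:cc} below; see \cite{CLO}. Albouy, Cabral, and Santos \cite[Problem~14]{ACS} asked whether all solutions are symmetric for $N\le8$. Huangfu and Meng \cite{HM} recently gave a computer-assisted proof that they are, for $N=5,6,7,8$.

Our aim is to simplify that proof. We succeed for two of the four values of $N$.

\begin{theorem}[Five and six satellites]\label{thm:main}
Let $N\in\{5,6\}$. If $N$ distinct points of the unit circle satisfy \eqref{eq:cc}, then the set of these points is invariant under reflection in some diameter.
\end{theorem}

For the other two values we obtain a partial result. A \emph{gap} is the angle between two consecutive satellites.

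\begin{theorem}[Seven and eight satellites; partial result]\label{thm:partial}
Let $N\in\{7,8\}$, and suppose that a collision-free solution of \eqref{eq:cc} has no reflection axis. Then its gaps are distinct, say $r_1>\dots>r_N$. Starting from one of the satellites, they read $r_1,r_3,r_5,\dots$ in one direction and $r_2,r_4,r_6,\dots$ in the other. Moreover,
\[
 r_1<2\pi/3,\qquad r_1+r_2<\pi.
\]
\end{theorem}

These results fall short of the full theorem of \cite{HM}. We know of no way to exclude the configurations left by Theorem~\ref{thm:partial} other than the computations of that paper.

\subsection{Relation to earlier work}
Salo and Yoder \cite{SY} searched for solutions numerically, and all those they found are symmetric. Albouy and Fu \cite{AF} proved symmetry for $N=4$. One of their tools is the constant sign of the third derivative of the force, which they attribute to Hall; it is also the basis of our argument. For five satellites in a semicircle, symmetry results are due to Deng, Hampton, and Wang \cite{DHW} and to Deng and Xu \cite{DX}.

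We owe our framework to \cite{HM}. This includes the coordinates attached to a candidate reflection, the quadratic form built from divided differences, its definiteness on a hyperplane, and the use of convexity to test its sign at the vertices of a polytope. Lemmas~\ref{lem:K}, \ref{lem:scalar}, \ref{lem:plane}, and~\ref{lem:144} are versions of statements in \cite{HM}, and Section~\ref{sec:five} adapts the treatment given there of one cyclic order. We prove everything that we use.

The new step is Proposition~\ref{prop:mono}. Its model is the theorem of Atkins, Boman, and Hendrickson \cite{ABH} that the Laplacian of a symmetric matrix whose entries decrease away from the diagonal has a monotone Fiedler vector. We carry this idea over to a nonlinear equation by means of a uniqueness argument, similar in spirit to those for sublinear elliptic equations \cite{BO}.

\subsection{Outline of the method}
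A candidate reflection groups the satellites into nested pairs. We fix the opening angle of each pair and regard the potential as a function of the directions of the bisectors. For $N\le8$, this function has at most one nonsymmetric critical point, up to rotation and reflection. If it has one, we construct a nonsymmetric critical point whose bisectors turn monotonically, and the two must agree. Applied to all candidate reflections, this determines the order of the gaps.

The same argument shows that a certain quadratic form is nonnegative at a nonsymmetric solution. For $N=5,6$ we then find a vector on which it is negative. After the large gaps are removed, this takes five evaluations for $N=5$ and seven for $N=6$. The corresponding steps of \cite{HM} use $109$ vertex checks and a subdivision into $6{,}243$ regions. We need no subdivision data and no preliminary estimates near collisions.

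Sections~\ref{sec:eq}--\ref{sec:large} contain the general arguments, and Sections~\ref{sec:five} and~\ref{sec:six} treat five and six satellites. All numerical constants come from Table~\ref{tab:values} in Section~\ref{sec:end}.

\section{Equations and the force derivative}\label{sec:eq}
\subsection{The angular problem}
Throughout, $5\le N\le8$. Label the angles so that $\theta_j<\theta_{j+1}$ and $\theta_{j+N}=\theta_j+2\pi$ for $j\in\mathbb Z$. The gaps are $x_j=\theta_{j+1}-\theta_j$. The equations are
\begin{equation}\label{eq:cc}
 \sum_{j=i+1}^{i+N-1}f(\theta_j-\theta_i)=0\quad\text{for all }i,
 \qquad f(x)=\frac{\cos(x/2)}{4\sin^2(x/2)}-\sin x .
\end{equation}
Here $f$ is defined on $(0,2\pi)$, and $f(2\pi-x)=-f(x)$. The solutions are the critical points of
\begin{equation}\label{eq:pot}
 \sum_{0\le i<j<N}V(\theta_j-\theta_i),\qquad
 V(x)=\frac1{2\sin(x/2)}-\cos x,\qquad V'=-f.
\end{equation}
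Angles written as plain numbers, such as $60$ or $144$, are in degrees. Derivatives and difference quotients are always taken in radians.

\subsection{Convexity and divided differences}
With $\sigma=\sin(x/2)$, put
\[
 k(x)=-f'(x)=\frac{2-\sigma^2}{8\sigma^3}+\cos x .
\]
Let $K(a,b)$ be the mean of $k$ between $a$ and $b$. Thus $K(a,a)=k(a)$ and
\[
 K(a,b)=K(b,a)=\frac{f(a)-f(b)}{b-a}\qquad(a\ne b).
\]
We also write $\Psi(z,h)=K(z-h,z+h)$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(a)] The function $k$ is strictly convex, symmetric about $\pi$, and strictly decreasing on $(0,\pi]$. In particular, $f''$ is positive and decreasing on $(0,\pi)$.
\item[(b)] The function $K$ is convex on $(0,2\pi)^2$. On $(0,\pi]^2$ it is strictly decreasing in each argument.
\item[(c)] The function $\Psi(z,h)$ is strictly convex in $z$, symmetric about $z=\pi$, and strictly increasing in $|h|$. Also $\Psi(\pi,h)=K(\pi-h,\pi)$.
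\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
 k''(x)=\frac{24-20\sigma^2+\sigma^4}{32\sigma^5}-\cos x .
\]
The fraction is positive. If $\cos x>0$, then $\sigma^2<1/2$ and the fraction exceeds $14/(4\sqrt2)>1$. So $k''>0$, and (a) follows by symmetry. Parts (b) and (c) follow from (a) and the formulas
\begin{gather*}
 K(a,b)=\int_0^1k\bigl((1-\lambda)a+\lambda b\bigr)\,d\lambda,\\
 \Psi(z,h)=\frac12\int_0^1\bigl(k(z-\lambda h)+k(z+\lambda h)\bigr)\,d\lambda.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{lem:scalar}
For $0<x<\pi$ we have $k(x)+7k(\pi-x)>0$.
\end{lemma}
\begin{proof}
The left side is convex. Its values at $50$, $55$, $60$ are $0.545$, $0.348$, $0.434$, with errors below $0.001$. Its minimum therefore lies in $[50,60]$. Extending the two chords through the middle point shows that the minimum is at least $2(0.347)-0.546>0$.
\end{proof}

\section{Pairings and their quadratic forms}\label{sec:pair}
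\subsection{Bisectors and half-angles}
A \emph{pairing} is an involution $j\mapsto c-j$ of the labels modulo $N$. Its orbits, called \emph{classes}, are represented by the integers $j$ with $0\le2j-c\le N$. Number them $0,\dots,m$ in this order; replacing $c$ by $c+N$ reverses the numbering. For the class $i$ represented by $j$, set
\[
 t_i=\tfrac12(\theta_j+\theta_{c-j}),\qquad s_i=\tfrac12(\theta_j-\theta_{c-j}).
\]
Its satellites are at $t_i\pm s_i$, and $0\le s_0<\dots<s_m\le\pi$. Let $2w_i$ be the number of satellites in class $i$. Only the first and last classes can be singletons, so $w_i=1$ for $0<i<m$.

The two gaps between classes $i-1$ and $i$ are
\begin{equation}\label{eq:gaps}
 (s_i-s_{i-1})\pm(t_i-t_{i-1}).
\end{equation}
If the vector $t=(t_0,\dots,t_m)$ is constant, the pairing is realized by a reflection.

Fix $s$ and let $t$ vary in the set $D$ where all the gaps \eqref{eq:gaps} are positive. Modulo constant vectors, $D$ is bounded. Up to an additive constant, the potential \eqref{eq:pot} is
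\[
 \E(t)=\sum_{i<j}w_iw_j\,\Gamma_{ij}(t_j-t_i),\qquad
 \Gamma_{ij}(\tau)=\sum_{\pm,\pm}V(s_j\pm s_i\pm\tau).
\]
It tends to $+\infty$ at the boundary of $D$. A solution of \eqref{eq:cc} gives a critical point of $\E$ for every pairing.

For $|\tau|<s_j-s_i$ we have $\Gamma_{ij}'(\tau)=2\tau B_{ij}(\tau)$, where
\[
 B_{ij}(\tau)=B_{ji}(\tau)=\Psi(s_j-s_i,\tau)+\Psi(s_j+s_i,\tau).
\]
Hence $\partial_i\E=2w_iG_i$ with
\begin{equation}\label{eq:G}
 G_i(t)=\sum_{l\ne i}w_lB_{il}(t_l-t_i)\,(t_i-t_l).
\end{equation}
Thus $t$ is critical exactly when it lies in the kernel of the quadratic form
\[
 Q_t(y)=\sum_{i<j}w_iw_jB_{ij}(t_j-t_i)\,(y_j-y_i)^2 .
\]
Up to sign and coordinates, this is the reflection matrix of \cite{HM}. We omit the argument of $B_{ij}$ when it is $t_j-t_i$.

\begin{lemma}\label{lem:B}
For $i<j$,
\begin{equation}\label{eq:lower}
 B_{ij}(\tau)\ge k(s_j-s_i)+k(s_j+s_i)\ge2\max\{k(s_j),\,k(\pi-s_i)\}.
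\end{equation}
For $i<j<l$, each of the following holds whenever both its sides are defined:
\begin{equation}\label{eq:rob}
 B_{il}(\tau)<B_{ij}(\tau),\qquad B_{il}(\tau)<B_{jl}(\tau).
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi$ be strictly convex and symmetric about $\pi$. For $0\le a<b\le\pi$,
\[
 \chi(b-a)+\chi(b+a)=\chi\bigl((\pi-a)-(\pi-b)\bigr)+\chi\bigl((\pi-a)+(\pi-b)\bigr).
\]
The left side is strictly increasing in $a$ and is at least $2\chi(b)$. The right side is strictly decreasing in $b$ and is at least $2\chi(\pi-a)$. Apply this to $\chi=k$ and to $\chi=\Psi(\cdot,\tau)$, and use $\Psi(z,\tau)\ge k(z)$.
\end{proof}

\subsection{A positive hyperplane}
One argument covers all pairings for $N\le8$.

\begin{lemma}\label{lem:plane}
If $t\in D$, and $y$ is nonconstant with $y_0=y_m$, then $Q_t(y)>0$.
\end{lemma}
\begin{proof}
We may assume $y_0=y_m=0$. Divide the indices $1,\dots,m-1$ into $I=\{i:s_i\le\pi/2\}$ and $J=\{j:s_j>\pi/2\}$, of sizes $p$ and $q$. Put $\mu_i=\min\{0,k(\pi-s_i)\}$ on $I$ and $\mu_j=\min\{0,k(s_j)\}$ on $J$.

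Since $k(\pi/2)>0$, \eqref{eq:lower} shows that terms with both indices in $I$, or both in $J$, are nonnegative. For $i\in I$ and $j\in J$, the Cauchy--Schwarz inequality gives
$(y_j-y_i)^2\le(p+q)(y_i^2/q+y_j^2/p)$. Hence, by \eqref{eq:lower},
\[
 B_{ij}\cdot(y_j-y_i)^2\ge2(p+q)\Bigl(\frac{\mu_iy_i^2}q+\frac{\mu_jy_j^2}p\Bigr).
\]
Add the terms involving the classes $0$ and $m$. We obtain a diagonal lower bound for $Q_t(y)$, in which the coefficient of $y_i^2$, $i\in I$, is at least
\[
 2w_0k(s_i)+2(w_m+p+q)\mu_i=2w_0k(s_i)+(N-2w_0)\mu_i\ge k(s_i)+7\mu_i .
\]
This is positive, by $k(s_i)>0$ and Lemma~\ref{lem:scalar}. Likewise, the coefficient of $y_j^2$, $j\in J$, is at least $k(\pi-s_j)+7\mu_j>0$.
\end{proof}

\section{Monotone bisectors and the order of the gaps}\label{sec:mono}
\subsection{Uniqueness of a nonconstant critical point}
\begin{lemma}\label{lem:unique}
Let $t\in D$ be a nonconstant critical point of $\E$. Then $Q_t$ is positive semidefinite. Modulo constants, $t$ and $-t$ are the only nonconstant critical points of $\E$.
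\end{lemma}
\begin{proof}
Since $Q_t(t)=0$, Lemma~\ref{lem:plane} gives $t_0\ne t_m$. Every vector can therefore be written as $y=\lambda t+z$ with $z_0=z_m$. As $t$ lies in the kernel, $Q_t(y)=Q_t(z)\ge0$.

As a function of $\tau^2$, the even function $\Gamma_{ij}(\tau)$ has derivative $B_{ij}(\tau)$. By Lemma~\ref{lem:K}(c), it is strictly convex in $\tau^2$. Its tangent lines give
\[
 \E(y)-\E(t)\ge Q_t(y)-Q_t(t)\ge0\qquad(y\in D).
\]
The first inequality is strict unless $|y_j-y_i|=|t_j-t_i|$ for all $i,j$, that is, unless $y=\pm t$ modulo constants. So $\pm t$ are the only minimizers of $\E$. The same argument shows that any other nonconstant critical point is a minimizer.
\end{proof}

\subsection{Monotonicity}
\begin{proposition}\label{prop:mono}
Every nonconstant critical point $t\in D$ of $\E$ is strictly increasing or strictly decreasing.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:unique}, it suffices to construct a strictly increasing critical point. Let $\mathcal C$ be the cone of nondecreasing vectors.

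We first show that separating equal coordinates lowers $\E$. Suppose that $y\in\mathcal C\cap D$ is nonconstant and $y_i=y_{i+1}$. By \eqref{eq:G},
\[
 G_{i+1}(y)-G_i(y)=\sum_{l\ne i,i+1}w_l\bigl(B_{i+1,l}(y_l-y_i)-B_{il}(y_l-y_i)\bigr)(y_i-y_l).
\]
By \eqref{eq:rob}, the difference of coefficients is positive for $l>i+1$ and negative for $l<i$. So every term is nonpositive, and at least one is negative. Now let $y_a=\dots=y_b$, $a<b$, be a maximal block of equal coordinates, and put
\[
 v=e_b/w_b-e_a/w_a,
\]
where $e_a,e_b$ are coordinate vectors. A small step in the direction $v$ stays in $\mathcal C$, and the derivative of $\E$ in this direction is $2(G_b-G_a)<0$.

The same computation applies to the form $Q_0$, whose coefficients are $B_{ij}(0)$, at any nonconstant $y\in\mathcal C$. The step preserves $\sum w_iy_i$, and it preserves $\sum w_iy_i^2$ to first order. Let $y^*$ minimize the Rayleigh quotient $Q_0(y)/\sum w_iy_i^2$ among nonzero $y\in\mathcal C$ with $\sum w_iy_i=0$. By what we have shown, $y^*$ is strictly increasing. It is therefore a local minimizer on the whole hyperplane $\sum w_iy_i=0$, and a local minimum of a Rayleigh quotient is global. Lemma~\ref{lem:K}(c) gives $Q_0(t)<Q_t(t)=0$, so $Q_0(y^*)<0$.

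It follows that
\[
 \E(\lambda y^*)=\E(0)+\lambda^2Q_0(y^*)+o(\lambda^2)<\E(0)
\]
for small $\lambda>0$. Since $\E$ blows up at the boundary of $D$, it attains its minimum on $\mathcal C\cap D$, and the minimizer is nonconstant. By the first step it has no equal coordinates. It is thus an interior point of $\mathcal C\cap D$, and so a strictly increasing critical point.
\end{proof}

\begin{corollary}[Order of the gaps]\label{cor:order}
If two gaps of a solution are equal, the solution has a reflection exchanging them. If a solution has no reflection axis, then after relabeling, and possibly reversing the orientation, its $N$ gaps satisfy
\[
 x_0>x_1>x_{-1}>x_2>x_{-2}>\cdots.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:gaps} and Proposition~\ref{prop:mono}, there are two possibilities for each pairing. Either it is realized by a reflection, or every gap on one side is strictly larger than its partner on the other side. Any two gaps are partners for some pairing, which proves the first assertion.

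For the second, arrange that $x_0$ is largest and $x_1>x_{-1}$. The pairing that fixes the gap $x_0$ gives $x_j>x_{-j}$ for $0<j<N/2$. The pairing that exchanges $x_0$ and $x_1$ gives $x_{-j}>x_{j+1}$ for $0\le j<(N-1)/2$.
\end{proof}

\section{Large gaps}\label{sec:large}
\emph{In Sections~\ref{sec:large}--\ref{sec:six} we consider a solution with no reflection axis.} Write its gaps as $r_1>\dots>r_N$. Multiple subscripts denote sums, so that $r_{13}=r_1+r_3$. By Corollary~\ref{cor:order}, there is a satellite $P$ from which the gaps read $r_1,r_3,\dots$ in one direction and $r_2,r_4,\dots$ in the other.

For the pairing with class $0$ equal to $\{P\}$, write $c_{ij}=w_iw_jB_{ij}$. Lemma~\ref{lem:unique} gives
\begin{equation}\label{eq:QP}
 Q^P(y):=\sum_{i<j}c_{ij}(y_j-y_i)^2\ge0\qquad\text{for all }y.
\end{equation}
Here $c_{0j}=w_jK(a_j,b_j)$, where
\[
 a_j=r_1+r_3+\dots+r_{2j-1}>b_j=r_2+r_4+\dots+r_{2j}.
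\]
The choice $y=(1,0,\dots,0)$ gives
\begin{equation}\label{eq:single}
 \sum_{j=1}^m w_jK(a_j,b_j)\ge0 .
\end{equation}

\begin{lemma}\label{lem:144}
We have $r_1<144$.
\end{lemma}
\begin{proof}
Use the pairing whose class $0$ consists of the endpoints of $r_1$, so that $s_0=r_1/2$. If $r_1\ge144$, then \eqref{eq:lower} gives $B_{ij}\ge2k(108)>0$ for all $i<j$. This contradicts $Q_t(t)=0$.
\end{proof}

\begin{lemma}\label{lem:arcs}
Suppose $r_{12}\ge180$. Let $j\ge2$ and $n=N-2j\ge0$. If $n\le1$, then $K(a_j,b_j)<-0.578$. If also $r_2\ge60$, then $K(a_j,b_j)<-0.411$ for $n=2$, and $K(a_j,b_j)<-0.130$ for $n=3,4$.
\end{lemma}
\begin{proof}
The $n$ gaps outside the two arcs are the smallest among $r_3,\dots,r_N$. These are at least $n+2$ numbers with sum at most $180$. Hence
\[
 360-\frac{180\,n}{n+2}\le a_j+b_j\le360 .
\]
The order of the gaps gives $a_j\le r_1+b_j-r_{2j}$, and therefore
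\[
 360\le r_1+2b_j+(n-1)r_{2j}.
\]
By Lemma~\ref{lem:144}, $b_j\ge108$ when $n\le1$. If $n\ge2$ and $r_2\ge60$, then $r_{2j}\le b_j-60$, so $b_j\ge60+96/(n+1)$.

In the three cases we thus have $b_j\ge\eta$ and $a_j+b_j\ge\Sigma$, with $(\eta,\Sigma)$ equal to $(108,300)$, $(90,270)$, and $(75,240)$. Widening the interval about its midpoint and then using convexity gives
\[
 K(a_j,b_j)\le K(\eta,a_j+b_j-\eta)\le\max\{K(\eta,\Sigma-\eta),\,K(\eta,180)\},
\]
since $K(\eta,360-\eta)=K(\eta,180)$. The three maxima are $K(108,180)$, $K(90,180)$, and $K(75,165)$, and they satisfy the stated bounds.
\end{proof}

\begin{proposition}\label{prop:large}
If $6\le N\le8$, then $r_1<120$ and $r_{12}<180$.
\end{proposition}
\begin{proof}
If either inequality fails, one of the following cases occurs.

\emph{Case 1: $r_2\ge60$ and $r_{12}\ge180$.}
Put $z=\min\{r_2,90\}$. Lemma~\ref{lem:K} gives
\[
 K(r_2,r_1)\le K(z,180-z)\le K(60,120)<0.668 .
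\]
By Lemma~\ref{lem:arcs}, the other terms of \eqref{eq:single} add up to less than $-0.411-0.289$ when $N=6$ or $8$, and to less than $-0.130-0.578$ when $N=7$. This contradicts \eqref{eq:single}.

\emph{Case 2: $r_2\le60$ and $r_1\ge120$.}
Use the pairing of Lemma~\ref{lem:144}, and put $v=s_1-s_0=r_{23}/2$. Then $30<(360-r_1)/7\le v\le60$. By \eqref{eq:lower}, for $j\ge2$,
\[
 B_{01}\ge k(v)-\tfrac78,\qquad B_{0j}\ge2k(120)>-0.52,\qquad B_{1j}\ge2k(120-v),
\]
and the remaining coefficients are positive. Choose $\beta$ with $0.52<\beta\le2k(120-v)$. For all real $X,Y$,
\[
 \beta Y^2-0.52(X+Y)^2\ge-\frac{0.52\,\beta}{\beta-0.52}X^2 .
\]
Take $X=t_1-t_0\ne0$ and $Y=t_j-t_1$. Since $\sum_{j\ge2}w_j\le2$, the identity $Q_t(t)=0$ implies
\[
 k(v)-\frac78\le\frac{1.04\,\beta}{\beta-0.52}.
\]
If $v\le50$, take $\beta=1.06<2k(90)$; the left side exceeds $2.78$ and the right side is below $2.05$. If $v\ge50$, take $\beta=2.8<2k(70)$; the left side is at least $1.375$ and the right side is below $1.28$. Both are contradictions.
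\end{proof}

\section{Reflection symmetry for five satellites}\label{sec:five}
For $N=5$ the coefficients of $Q^P$ are
\[
 c_{01}=K(r_1,r_2),\quad c_{02}=K(r_{13},r_{24}),\quad
 c_{12}=K(r_3,r_4)+K(r_{35},r_{45}).
\]

\begin{proposition}\label{prop:five}
For $N=5$ there is no solution without a reflection axis.
\end{proposition}
\begin{proof}
Suppose first that $2r_1+3r_2\ge450$. By Lemma~\ref{lem:144}, the point $(r_1,r_2)$ lies in the triangle with vertices $(90,90)$, $(144,54)$, $(144,144)$. At each vertex $K<0.531$, so $c_{01}<0.531$ by convexity. Also $r_{12}\ge180$, so Lemma~\ref{lem:arcs} gives $c_{02}<-0.578$. This contradicts \eqref{eq:single}.

Now suppose that $2r_1+3r_2\le450$. The nonincreasing nonnegative vectors with sum $360$ form a simplex, whose $j$th vertex has $j$ entries $360/j$ followed by zeros. At these vertices $2r_1+3r_2$ equals $720$, $900$, $600$, $450$, $360$. Our inequality therefore cuts out a simplex, with the following vertices.
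\begin{center}
\begin{tabular}{lrrrr}
\toprule
$(r_1,\dots,r_5)$&$c_{01}$&$c_{02}$&$c_{12}$&$Q^P(0,5,8)$\\
\midrule
$(72,72,72,72,72)$&$1.327$&$-0.650$&$0.678$&$-2.3$\\
$(90,90,90,90,0)$&$0.530$&$-0.875$&$1.061$&$-33.2$\\
$(90,90,90,45,45)$&$0.530$&$-0.758$&$1.865$&$-18.4$\\
$(90,90,60,60,60)$&$0.530$&$-0.718$&$1.991$&$-14.8$\\
$(144,54,54,54,54)$&$0.493$&$-0.634$&$2.993$&$-1.3$\\
\bottomrule
\end{tabular}
\end{center}
The coefficients are accurate to $0.001$ and the last column to $0.2$. All arguments of $K$ stay in $(0,360)$ on this simplex, so
\[
 Q^P(0,5,8)=25c_{01}+64c_{02}+9c_{12}
\]
is convex there. It is negative at the vertices, hence everywhere. This contradicts \eqref{eq:QP}.
\end{proof}

\section{Reflection symmetry for six satellites}\label{sec:six}
For $N=6$ and $i=1,2,3$, put
\[
 u_i=\tfrac12(r_{2i-1}+r_{2i}),\qquad p_i=\tfrac12(r_{2i-1}-r_{2i})>0,
\]
and let $\delta=u_1-u_2$ and $\eps=u_2-u_3$. Then $u_1+u_2+u_3=180$, and $u_1<90$ by Proposition~\ref{prop:large}. The inequalities $r_2>r_3$ and $r_4>r_5$ read
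\begin{equation}\label{eq:widths}
 p_1+p_2<\delta,\qquad p_2+p_3<\eps .
\end{equation}
The coefficients of $Q^P$ are
\begin{equation}\label{eq:c6}
\begin{aligned}
 c_{01}&=\Psi(u_1,p_1),& c_{12}&=\Psi(u_2,p_2)+\Psi(u_2+2u_3,p_2),\\
 c_{02}&=\Psi(u_1+u_2,p_1+p_2),& c_{13}&=\Psi(u_2+u_3,p_2+p_3),\\
 c_{03}&=\tfrac12\Psi(180,p_1+p_2+p_3),\quad& c_{23}&=\Psi(u_3,p_3).
\end{aligned}
\end{equation}
We shall confine $u=(u_1,u_2,u_3)$ to two polygons and bound these coefficients in terms of $u$ alone.

\subsection{Reduction to two polygons}
\begin{lemma}\label{lem:triangle}
We have $u_2<60$ and $p_3<\eps/2$.
\end{lemma}
\begin{proof}
For the pairings that fix the gaps $r_1$ and $r_2$, the equation $G_1=0$ reads, respectively,
\begin{align*}
 \bigl[K(r_2,r_3)+K(r_{12},r_{13})\bigr](r_2-r_3)&=\bigl[K(r_4,r_5)+K(r_{46},r_{56})\bigr](r_4-r_5),\\
 \bigl[K(r_1,r_4)+K(r_{12},r_{24})\bigr](r_1-r_4)&=\bigl[K(r_3,r_6)+K(r_{35},r_{56})\bigr](r_3-r_6).
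\end{align*}
All arguments are below $180$. By Lemma~\ref{lem:K}(b), each bracket on the right exceeds the one on its left. By \eqref{eq:lower}, the right brackets are at least $2k(r_{456}/2)$ and $2k(r_{356}/2)$, which exceed $2k(90)>0$. Hence $r_4-r_5<r_2-r_3$ and $r_3-r_6<r_1-r_4$. Adding these gives $\eps<\delta$, that is, $u_2<60$.

So $u$ lies in the triangle with vertices $(60,60,60)$, $(90,45,45)$, $(90,60,30)$. By \eqref{eq:widths},
\[
 c_{02}\le K(2u_2,2u_1),\qquad \Psi(u_2+2u_3,p_2)\le K(3u_3,2u_2+u_3).
\]
Both bounds are convex in $u$. At the vertices, the first equals $k(120)$, $K(90,180)$, $K(120,180)$, and the second equals $k(180)$, $k(135)$, $K(90,150)$. All six numbers are negative. The equation $G_2=0$ for the pairing through $P$ now gives
\[
 c_{23}p_3=c_{12}p_2+c_{02}(p_1+p_2)<K(r_3,r_4)\,p_2<K(r_5,r_6)\,p_2=c_{23}p_2 .
\]
Since $c_{23}\ge k(u_3)>0$, we get $p_3<p_2$. Then \eqref{eq:widths} gives $p_3<\eps/2$.
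\end{proof}

\begin{lemma}\label{lem:polygons}
The point $u$ lies in the triangle $U_0U_1U_2$ or in the quadrilateral $U_1U_2U_3U_4$, where
\begin{gather*}
 U_0=(60,60,60),\qquad U_1=(74,56,50),\qquad U_2=(70,60,50),\\
 U_3=(90,60,30),\qquad U_4=(90,48,42).
\end{gather*}
\end{lemma}
\begin{proof}
At the satellite between $r_3$ and $r_5$, and at the one between $r_4$ and $r_6$, equation \eqref{eq:cc} reads
\begin{align*}
 f(r_5)+f(r_{56})+f(r_{456})&=f(r_3)+f(r_{13}),\\
 f(r_6)+f(r_{56})+f(r_{356})&=f(r_4)+f(r_{24}).
\end{align*}
Average these equations. Since $f$ is convex on $(0,180]$, the right side is at least $f(u_2)+f(180-u_3)$. For the same reason, the left side increases when $p_3$ is replaced by $\eps/2$ and $p_2$ by $\eps$. Therefore $F(u_3,\eps)\ge0$, where
\begin{align*}
 F(z,e)={}&\bigl[\tfrac12f(z-\tfrac e2)+\tfrac12f(z+\tfrac e2)-f(z+e)\bigr]\\
 &+\bigl[f(2z)-f(180-z)\bigr]+\tfrac12\bigl[f(3z)+f(3z+2e)\bigr].
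\end{align*}

Consider the broken line in the $(z,e)$-plane that runs from $(60,0)$ to $(50,6)$ and then to $(42,6)$. We claim that each bracket is convex along each segment. The first bracket equals
\[
 \tfrac34e\,K(z-\tfrac e2,z+e)+\tfrac14e\,K(z+\tfrac e2,z+e).
\]
Along each segment the arguments of $K$ decrease and are at most $60$. So all factors are nonnegative, nondecreasing, and convex, and the products are convex. The second bracket has second derivative $4f''(2z)-f''(180-z)>0$ in $z$, by Lemma~\ref{lem:K}(a). The third is convex because its arguments are at most $180$.

At the three corners,
\[
 F(60,0)=0,\qquad F(50,6)<-0.07,\qquad F(42,6)<-0.08 .
\]
So $F<0$ on the broken line wherever $z<60$. Between the axis $e=0$ and the line, $F$ increases with $e$, because $f$ is convex and decreasing on $(0,60]$ and increasing on $[126,180]$. Since $u_3<60$, we conclude that
\[
 \eps>\min\{\tfrac35(60-u_3),\,6\}
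\]
when $u_3\ge42$. When $u_3<42$, this also holds, as $\eps=180-u_1-2u_3>6$. Together with $u_2<60$ and $u_1<90$, it places $u$ in the triangle if $u_3\ge50$ and in the quadrilateral if $u_3\le50$.
\end{proof}

\subsection{Two negative directions}
\begin{proposition}\label{prop:six}
For $N=6$ there is no solution without a reflection axis.
\end{proposition}
\begin{proof}
By \eqref{eq:widths}, Lemma~\ref{lem:triangle}, and Lemma~\ref{lem:K}(c), the coefficients \eqref{eq:c6} are bounded above by
\[
\begin{aligned}
 \bar c_{01}&=\Psi(u_1,\delta),& \bar c_{12}&=\Psi(u_2,\eps)+\Psi(u_2+2u_3,\eps),\\
 \bar c_{02}&=K(2u_2,2u_1),& \bar c_{13}&=K(2u_3,2u_2),\\
 \bar c_{03}&=\tfrac12\Psi(180,\delta+\eps/2),\quad& \bar c_{23}&=\Psi(u_3,\eps/2).
\end{aligned}
\]
These are well-defined convex functions of $u$ on both polygons. Apply \eqref{eq:QP} with $y=(0,1,2,2.4)$ and with $y=(0,1,1.4,1.5)$. It follows that the two convex functions
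\begin{align*}
 H_1&=\bar c_{01}+4\,\bar c_{02}+5.76\,\bar c_{03}+\bar c_{12}+1.96\,\bar c_{13}+0.16\,\bar c_{23},\\
 H_2&=\bar c_{01}+1.96\,\bar c_{02}+2.25\,\bar c_{03}+0.16\,\bar c_{12}+0.25\,\bar c_{13}+0.01\,\bar c_{23}
\end{align*}
are both nonnegative at $u$. The values at the vertices are as follows. The coefficients are accurate to $0.001$ and the last two columns to $0.02$.
\begin{center}\small
\begin{tabular}{crrrrrrrr}
\toprule
&$\bar c_{01}$&$\bar c_{02}$&$\bar c_{03}$&$\bar c_{12}$&$\bar c_{13}$&$\bar c_{23}$&$H_1$&$H_2$\\
\midrule
$U_0$&$2.250$&$-0.259$&$-0.438$&$1.375$&$-0.259$&$2.250$&$-0.08$&\\
$U_1$&$1.331$&$-0.427$&$-0.425$&$1.986$&$0.061$&$3.681$&$-0.13$&$-0.09$\\
$U_2$&$1.493$&$-0.439$&$-0.431$&$1.549$&$-0.033$&$3.719$&$-0.67$&$-0.06$\\
$U_3$&$0.668$&$-0.668$&$-0.379$&$3.376$&$0.668$&$25.629$&&$-0.53$\\
$U_4$&$0.859$&$-0.472$&$-0.379$&$3.709$&$0.535$&$5.878$&&$-0.13$\\
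\bottomrule
\end{tabular}
\end{center}
By convexity, $H_1<0$ on the triangle and $H_2<0$ on the quadrilateral. This contradicts Lemma~\ref{lem:polygons}.
\end{proof}

\section{Completion of the proofs and the remaining cases}\label{sec:end}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:partial}]
Theorem~\ref{thm:main} consists of Propositions~\ref{prop:five} and~\ref{prop:six}. Theorem~\ref{thm:partial} consists of Corollary~\ref{cor:order} and Proposition~\ref{prop:large}.
\end{proof}

\subsection{Seven and eight satellites}
The last step of our method finds a negative direction of $Q^P$, and this cannot suffice for $N=7,8$. At the regular polygon, the Hessian of \eqref{eq:pot} is positive on all nonconstant Fourier modes except possibly the modes $\pm1$. Their eigenvalue is
\[
 \sum_{j=1}^{N-1}k(2\pi j/N)\bigl(1-\cos(2\pi j/N)\bigr).
\]
This is negative for $N=5,6$, but it is about $0.014$ for $N=7$ and $0.353$ for $N=8$. Near the regular heptagon and octagon, the forms $Q_t$ therefore have no negative direction. A complete proof along these lines would need further estimates, which we have not obtained.

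\subsection{Numerical values}
Table~\ref{tab:values} lists the values of $f$ and $k$ used in the proofs. Their errors are below $10^{-5}$ and $10^{-4}$, respectively. Every numerical value of $K$ or $\Psi$ above is an entry of the table or a difference quotient of two entries, after applying $f(360-x)=-f(x)$ if necessary. The shortest interval in such a quotient has length $\pi/30$, so the error in a quotient is below $2\cdot10^{-4}$.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{rr@{\quad}rr@{\quad}rr@{\quad}rr@{\quad}rr}
\toprule
$x$&$f(x)$&$x$&$f(x)$&$x$&$f(x)$&$x$&$f(x)$&$x$&$f(x)$\\
\midrule
15&$14.28951$&53&$0.32513$&80&$-0.52130$&120&$-0.69936$&148&$-0.45534$\\
30&$3.10488$&54&$0.27174$&84&$-0.57958$&126&$-0.66605$&150&$-0.43065$\\
39&$1.48561$&55&$0.22091$&90&$-0.64645$&130&$-0.63742$&159&$-0.31124$\\
42&$1.14820$&56&$0.17247$&92&$-0.66377$&132&$-0.62130$&162&$-0.26893$\\
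45&$0.87005$&60&$0$&96&$-0.69162$&135&$-0.59502$&165&$-0.22562$\\
47&$0.71056$&62&$-0.07510$&100&$-0.71097$&138&$-0.56634$&168&$-0.18149$\\
48&$0.63738$&70&$-0.31722$&108&$-0.72654$&140&$-0.54596$&170&$-0.15169$\\
50&$0.50254$&75&$-0.43073$&112&$-0.72378$&144&$-0.50238$&180&$0$\\
\midrule
$x$&$k(x)$&$x$&$k(x)$&$x$&$k(x)$&$x$&$k(x)$&$x$&$k(x)$\\
\midrule
50&$3.6590$&60&$9/4$&90&$0.5303$&125&$-0.3563$&150&$-0.7180$\\
54&$2.9842$&70&$1.4489$&108&$0.0086$&130&$-0.4449$&180&$-7/8$\\
55&$2.8422$&72&$1.3274$&120&$-0.2594$&144&$-0.6498$&&\\
\bottomrule
\end{tabular}
\medskip
\caption{Values of $f$ and $k=-f'$, with $x$ in degrees.}\label{tab:values}
\end{table}

\end{document}
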